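\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{productthm}{Theorem \ref{thm:product}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\betti}{\beta_1^{(2)}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\cost}{cost}

\title{Cost of one-relator groups without orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Poulin and Wr\'obel that an infinite group
$\Gamma=\langle S\mid w^m\rangle$, where $w$ is not a proper power, satisfies
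$\cost(\Gamma)=1+\betti(\Gamma)=|S|-\frac1m$. Their Conradian orders and edge-replacement
algorithm are replaced by one induction on the size of a finite set. The argument also gives
their theorem on one-relator products.
\end{abstract}

\maketitle

\section{Introduction}

Gaboriau showed in \cite[Corollaire 3.23]{Ga02} that every countably infinite group $\Gamma$
satisfies
\begin{equation}\label{eq:gaboriau}
\betti(\Gamma)\le\cost(\Gamma)-1,
\end{equation}
and raised the problem of equality.

\begin{question}[Gaboriau]\label{q:gaboriau}
Are the two sides of \eqref{eq:gaboriau} always equal?
\end{question}

They are equal for treeable groups \cite{Ga00,Ga02}, for Kazhdan groups \cite{HP}, and, with
high probability, for few-relator random groups \cite{DS}. For one-relator groups, the left side
was determined by Dicks and Linnell \cite{DL}. Poulin and Wr\'obel recently determined the right
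side, which settled Question \ref{q:gaboriau} for this class. The purpose of this note is to give
a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{PW}}]\label{thm:main}
Let $w$ be an element of the free group on $S$ which is not a proper power, and let $m\ge1$.
If $\Gamma=\langle S\mid w^m\rangle$ is infinite, then
\[
\cost(\Gamma)-1=\betti(\Gamma)=|S|-1-\frac1m .
\]
\end{thm}

The proof relies on \eqref{eq:gaboriau} and on two classical facts about one-relator groups, due
to Brodski\u\i\ and Weinbaum. As in \cite{PW}, the Dicks--Linnell formula is a consequence and is
not assumed. With Howie's versions of the two facts and an inequality of Peterson and Thom, we
also recover the more general \cite[Theorem 4.2]{PW}.

\begin{productthm}
Let $\Lambda$ be locally indicable, let $w\in\Lambda*\Z$ be neither a proper power nor conjugate
into $\Lambda$, and let $m\ge1$. Then $\Gamma=(\Lambda*\Z)/\ncl{w^m}$ satisfies
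\[
\cost(\Gamma)\le\cost(\Lambda)+1-\frac1m .
\]
If in addition $\betti(\Lambda)=\cost(\Lambda)-1$, then
$\betti(\Gamma)=\cost(\Gamma)-1=\cost(\Lambda)-\frac1m$.
\end{productthm}

The upper bounds come from Lemma \ref{lem:unique}. Given a finite nonempty subset $Q$ of a locally
indicable group, it provides an arbitrarily sparse invariant random set $B$ such that every
nonempty set avoiding $B$ meets some translate of $Q$ in exactly one point. To see how this is
used, let $m=1$ and let $Q$ record the positions of a generator $s$ along the relator. In the
Cayley graph, delete the $s$-edges based outside $B$. If some $s$-edges now had their ends in
different components, then some relator cycle would contain exactly one of them. But a closed path
cannot change component exactly once.

\subsection{Comparison of methods}

Our starting point is taken from \cite{PW}, which to our knowledge contains the only earlier proof.
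It is the idea of Poulin and Wr\'obel to pass to the locally indicable quotient
$\langle S\mid w\rangle$, to thin out the edges of one generator, and to retain those lying in
sparse, thick bands of level sets of homomorphisms to $\Z$, defined on a decreasing chain of
subgroups.

They prove connectivity by an algorithm. A Conradian order singles out the edge of each relator
cycle to be cut. Conrad's homomorphisms to $\mathbf R$ are approximated by integral ones and
assembled into a positive system, whose reductions modulo $n$ are realized in coset processes.
Each cut edge is then repeatedly replaced by the rest of its cycle, and a nested pigeonhole
argument shows that this terminates. Three changes let us omit all of these steps.
\begin{enumerate}
\item We construct no detours. We consider all the edges whose ends are disconnected, and need
only one cycle which contains exactly one of them. There is no termination to prove.
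\item The existence of that cycle follows by induction on $|Q|$ from the definition of local
indicability. Since no edge is singled out in advance, any epimorphism to $\Z$ will do, and no
order is needed. The only randomness in the lemma is independent coin tosses.
\item We deal with torsion by connecting each coset of the finite group $\langle w\rangle$ at the
outset, at cost $1-\frac1m$. A path labeled $w$ is then as good as a cycle, so the argument for
$m=1$ applies to every $m$.
\end{enumerate}

The induction in (2) is modeled on Higman's argument against zero divisors in group rings of
locally indicable groups \cite{Hig}; see also \cite{BH}. That argument concerns two finite sets.
Here the random set $B$ allows one of them to be infinite. The reasoning in (1) is familiar from
stopping sets in erasure decoding \cite{DPTRU}.

The longer construction of \cite{PW} has features which Theorem \ref{thm:main} does not require
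and which we do not reproduce: it stays inside the Schreier graph, and its detours have bounded
length. It has since been used in Son's work on soficity \cite{Son}. Neither proof establishes
fixed price; see \cite[Remark 3.6]{PW}.

\subsection*{AI Disclosure}
The text and proofs of this note were produced by an AI system, with the sources credited above.

\section{Preliminaries}

All groups are countable.

\subsection{Cost of random graphs and groups}

A random subset of $\Gamma$, or a random graph with vertex set $\Gamma$, is \textbf{invariant} if
its law is preserved by left multiplication. The \textbf{density} of an invariant random set $B$
is $\mathbf P(1\in B)$, and the \textbf{cost} of an invariant random graph $\G$ is
$\mathcal C(\G)=\frac12\mathbf E\deg_\G(1)$. We use the standard description
\cite[Proposition 29.5]{KM}
\[
\cost(\Gamma)=\inf\{\mathcal C(\G):\G\text{ is an invariant, almost surely connected random graph
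on }\Gamma\}.
\]
A Cayley graph shows that a group with $n$ generators has cost at most $n$. A uniformly random
spanning tree shows that a group of order $n$ has cost at most $1-\frac1n$.

\begin{obs}\label{obs:cosets}
For $\Delta\le\Gamma$ and $\varepsilon>0$, there is an invariant random graph on $\Gamma$ of cost
at most $\cost(\Delta)+\varepsilon$ whose components are the left cosets of $\Delta$. Indeed, take
a connected invariant random graph on $\Delta$ obeying this bound, and translate an independent
copy of it to each coset. The resulting law does not depend on the coset representatives used, so
it is $\Gamma$-invariant.
\end{obs}

\subsection{One-relator groups and products}

A group is \textbf{locally indicable} if each of its nontrivial finitely generated subgroups maps
onto $\Z$. By a \textbf{proper subword} of a word we mean a nonempty block of consecutive letters
other than the whole word.

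\begin{thm}\label{thm:classical}
Let $r$ be a nonempty cyclically reduced word in $S^{\pm1}$.
\begin{enumerate}
\item \textup{(Weinbaum \cite{Wei})} No proper subword of $r$ is trivial in
$\langle S\mid r\rangle$.
\item \textup{(Brodski\u\i\ \cite{Bro}; see also \cite{How82})} If $r$ is not a proper power, then
$\langle S\mid r\rangle$ is locally indicable.
\end{enumerate}
\end{thm}

The next statement is needed only for Theorem \ref{thm:product}. The letters of a word in a free
product are its syllables.

\begin{thm}\label{thm:howie}
Let $A_1,A_2$ be locally indicable, and let $v\in A_1*A_2$ be a cyclically reduced word of length
at least two which is not a proper power. For $m\ge1$, put $E_m=(A_1*A_2)/\ncl{v^m}$.
\begin{enumerate}
\item The groups $A_1$ and $A_2$ embed naturally in $E_m$ \cite[Theorem 4.3]{How81}.
\item No proper subword of $v^m$ is trivial in $E_m$ \cite[Corollary 3.4]{How82}.
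\item The group $E_1$ is locally indicable \cite[Theorem 4.2]{How82}.
\item We have $\betti(E_m)\ge\betti(A_1)+\betti(A_2)+1-\frac1m$ \cite[Theorem 3.2]{PT}.
\end{enumerate}
\end{thm}

See also \cite[Theorem 3.1]{Lin} for Howie's results in this language. The hypotheses under which
Peterson and Thom prove (4) are supplied by (1) and (2).

\section{Unique intersections and edge cutting}

Consider first a finite nonempty set $Q\subseteq\Z$. If $U\subseteq\Z$ has a least element, we can
slide $Q$ up from below until it first touches $U$, and it then meets $U$ in exactly one point. If
$U$ has no least element, we can start the slide in any sufficiently long gap of $U$. Such gaps
exist whenever $U$ avoids a Bernoulli percolation, however sparse. In a locally indicable group we
do the same along a homomorphism to $\Z$, and break ties by induction.

\begin{lemma}\label{lem:unique}
Let $Q$ be a finite nonempty subset of a locally indicable group $G$, and let $0<\varepsilon<1$.
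There is an invariant random set $B\subseteq G$ of density at most $\varepsilon$ which almost
surely has the following property:
\begin{equation}\tag{$*$}\label{eq:star}
\text{for every nonempty $U\subseteq G\setminus B$ there is $g\in G$ with $|gQ\cap U|=1$.}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|Q|$. If $|Q|=1$, take $B=\emptyset$.

Let $|Q|\ge2$. Replacing $Q$ by a left translate does not affect \eqref{eq:star}, so assume
$1\in Q$. Choose an epimorphism $\phi$ from $H=\langle Q\rangle$ to $\Z$, and let $K$ be its
kernel. Then $\phi$ is not constant on $Q$. Translating $Q$ again, by an element of $H$, we
arrange that $\max\phi(Q)=0$. Thus $Q'=Q\cap K$ is a nonempty proper subset of $Q$, and
$\phi(Q\setminus Q')\subseteq\{-M,\dots,-1\}$ for some $M\ge1$.

Let $B'$ be the random set given by induction for $Q'$ and $\varepsilon/2$. Select each left coset
of $K$ in $G$ with probability $\varepsilon/2$, independently of the others and of $B'$. Let $B$
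be the union of $B'$ and the selected cosets. It is invariant and has density at most
$\varepsilon$.

For $u\in G$, the \emph{layers} $L_n=u\,\phi^{-1}(n)$, $n\in\Z$, are distinct left cosets of $K$.
So almost surely, for each of the countably many $u$, some $M$ consecutive layers of negative
index are all selected. Fix an outcome in which this holds and $B'$ satisfies \eqref{eq:star} for
$Q'$.

Let $U\subseteq G\setminus B$ be nonempty. Pick $u\in U$ and a run of $M$ selected layers below
$L_0=uK$. These layers miss $U$, while $L_0$ does not. Let $L_n$ be the first layer above the run
which meets $U$, so that
\[
U\cap(L_{n-M}\cup\dots\cup L_{n-1})=\emptyset .
\]
The nonempty set $U\cap L_n$ avoids $B'$, so it meets some $gQ'$ in exactly one point. Since
$Q'\subseteq K$, this forces $gQ'\subseteq gK=L_n$. Hence $|gQ'\cap U|=1$, while
$g(Q\setminus Q')$ lies in $L_{n-M}\cup\dots\cup L_{n-1}$ and misses $U$. Therefore
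$|gQ\cap U|=1$.
\end{proof}

Now let $\Gamma$ be generated by a subgroup $\Lambda$ and an element $s$. We call $\{x,xs\}$ the
\textbf{$s$-edge based at $x$}. Consider a word
\begin{equation}\label{eq:word}
w=\lambda_1s^{e_1}\cdots\lambda_ks^{e_k},\qquad k\ge1,\quad\lambda_i\in\Lambda,\quad e_i=\pm1,
\end{equation}
and write $w$ also for its value in $\Gamma$. Reading the word from $g\in\Gamma$ gives a walk from
$g$ to $gw$. Each step $\lambda_i$ stays in a left coset of $\Lambda$, and the step $s^{e_i}$
crosses the $s$-edge based at $gq_i$, where
\begin{equation}\label{eq:q}
q_i=\begin{cases}
\lambda_1s^{e_1}\cdots s^{e_{i-1}}\lambda_i&\text{if }e_i=1,\\
\lambda_1s^{e_1}\cdots s^{e_{i-1}}\lambda_is^{-1}&\text{if }e_i=-1.
\end{cases}
\end{equation}

\begin{thm}\label{thm:cut}
In this setting, suppose that $q_1,\dots,q_k$ have pairwise distinct images under an epimorphism
$\pi$ from $\Gamma$ to a locally indicable group $G$. Then
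\[
\cost(\Gamma)\le\cost(\Lambda)+\cost(\langle w\rangle).
\]
\end{thm}

\begin{proof}
Fix $0<\varepsilon<1$, and let $B\subseteq G$ be given by Lemma \ref{lem:unique} for
$Q=\{\pi(q_1),\dots,\pi(q_k)\}$. Let $\G$ be the union of three independent invariant random
graphs on $\Gamma$: the graphs of Observation \ref{obs:cosets} for $\Lambda$ and for
$\langle w\rangle$, and the set of $s$-edges based in $\pi^{-1}(B)$. Then
\[
\mathcal C(\G)\le\cost(\Lambda)+\cost(\langle w\rangle)+3\varepsilon,
\]
so it suffices to show that $\G$ is almost surely connected.

Call $x\in\Gamma$ \emph{bad} if $x$ and $xs$ lie in different components of $\G$. Since $\Lambda$
and $s$ generate $\Gamma$, we need only show that there are no bad points. Suppose there are, and
let $U$ be the set of their images under $\pi$. It avoids $B$, so by \eqref{eq:star} there are
$h\in G$ and an index $i$ with $hQ\cap U=\{h\pi(q_i)\}$. Choose a bad $x$ with
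$\pi(x)=h\pi(q_i)$, and put $g=xq_i^{-1}$. Then $gq_i$ is bad. For $j\ne i$ the point $gq_j$ is
not bad, because $\pi(gq_j)=h\pi(q_j)\notin U$.

Thus the walk from $g$ to $gw$ changes component at exactly one step. This is impossible, since
$g$ and $gw$ lie in the same coset of $\langle w\rangle$ and hence in the same component.
\end{proof}

\section{Applications to one-relator groups and products}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S$ is infinite, then $\Gamma$ has a free factor which is free of infinite rank. So
$\betti(\Gamma)=\infty$, and all three quantities are infinite by \eqref{eq:gaboriau}. Assume from
now on that $S$ is finite. After conjugation, $w$ is a nonempty cyclically reduced word. Theorem
\ref{thm:classical}(1), applied to $w^m$, shows that $w$ has order exactly $m$ in $\Gamma$.

\emph{Upper bound.} Let $s^{\pm1}$ be the last letter of $w$, where $s\in S$, and let
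$\Lambda\le\Gamma$ be generated by $S\setminus\{s\}$. Grouping the other letters puts $w$ in the
form \eqref{eq:word}. The quotient $G=\langle S\mid w\rangle$ of $\Gamma$ is locally indicable by
Theorem \ref{thm:classical}(2). Each $q_i$ is a prefix of $w$, and for $i<j$ the element
$q_i^{-1}q_j$ is represented by the subword between the ends of these two prefixes. This subword
could be empty only if $w$ contained $s^{-1}s$. It could be all of $w$ only if $w$ began with $s$
and ended with $s^{-1}$. So it is proper, and hence nontrivial in $G$ by Theorem
\ref{thm:classical}(1). Theorem \ref{thm:cut} now gives
\[
\cost(\Gamma)\le(|S|-1)+\Big(1-\frac1m\Big)=|S|-\frac1m .
\]

\emph{Lower bound.} This is the usual count of von Neumann dimensions; compare
\cite[Theorem 3.2]{PT}, and see \cite[Chapter 1]{Luck} for background. The Cayley $2$-complex of
the presentation has $\ell^2$-chain complex
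\[
\ell^2(\Gamma)\xrightarrow{\ \partial_2\ }\ell^2(\Gamma)^S\xrightarrow{\ \partial_1\ }
\ell^2(\Gamma),\qquad \partial_2(f)=f\,(1+w+\dots+w^{m-1})\,c,
\]
where $c$ is the $1$-chain of the path labeled $w$ starting at $1$. The element
$p=\frac1m(1+w+\dots+w^{m-1})$ is a projection of trace $\frac1m$, and $\partial_2$ factors
through $\ell^2(\Gamma)p$. Therefore
\[
\betti(\Gamma)=\dim_\Gamma\ker\partial_1-\dim_\Gamma\overline{\operatorname{im}\partial_2}
\ge|S|-1-\frac1m .
\]
Together with \eqref{eq:gaboriau}, the two bounds prove the theorem.
\end{proof}

Theorem \ref{thm:cut} applies in the same way to one-relator products.

\begin{thm}\label{thm:product}
Let $\Lambda$ be locally indicable, let $w\in\Lambda*\Z$ be neither a proper power nor conjugate
into $\Lambda$, and let $m\ge1$. Then $\Gamma=(\Lambda*\Z)/\ncl{w^m}$ satisfies
\[
\cost(\Gamma)\le\cost(\Lambda)+1-\frac1m .
\]
If in addition $\betti(\Lambda)=\cost(\Lambda)-1$, then
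$\betti(\Gamma)=\cost(\Gamma)-1=\cost(\Lambda)-\frac1m$.
\end{thm}

\begin{proof}
Write $\Z=\langle s\rangle$ and $G=(\Lambda*\Z)/\ncl{w}$. Conjugate $w$ into the form
\eqref{eq:word} with $k$ least. Then $\lambda_i\ne1$ whenever $e_{i-1}=-e_i$, with indices taken
modulo $k$.

Theorem \ref{thm:howie} concerns whole syllables, so we subdivide the $s$-edges to give each of
them its own syllable. Adjoin a free generator $a$ and put $b=a^{-1}s$. Then
$\Lambda*\langle s\rangle*\langle a\rangle=A*\langle b\rangle$, where
$A=\Lambda*\langle a\rangle$ is locally indicable by the Kurosh subgroup theorem. With
$\delta_i=(1+e_i)/2$ we have $s^{e_i}=a^{\delta_i}b^{e_i}a^{\delta_i-1}$, so $w$ is conjugate, by
a power of $a$, to
\[
v=\alpha_1b^{e_1}\cdots\alpha_kb^{e_k},\qquad
\alpha_i=a^{\delta_{i-1}-1}\lambda_ia^{\delta_i}\in A .
\]
If $e_{i-1}=e_i$, then $a$ has exponent sum $\pm1$ in $\alpha_i$. Otherwise $\alpha_i$ is
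conjugate to $\lambda_i\ne1$. Hence $v$ is cyclically reduced of length $2k$. It is not a proper
power, since the retraction onto $\Lambda*\langle s\rangle$ which kills $a$ sends it to $w$. So
Theorem \ref{thm:howie} applies to $v$, with $E_m=\Gamma*\langle a\rangle$ and
$E_1=G*\langle a\rangle$.

Parts (1)--(3) of that theorem show that $\Lambda$ embeds in $\Gamma$, that $w$ has order $m$ in
$\Gamma$, and that $G$ is locally indicable. For $i<j$, formula \eqref{eq:q} gives
\[
a^{-1}q_i^{-1}q_j\,a=b^{\delta_i}\,\alpha_{i+1}b^{e_{i+1}}\cdots\alpha_j\,b^{\delta_j-1}.
\]
The right side is a subword of $v$ which includes the syllable $\alpha_j$ and omits the syllable
$\alpha_1$, so it is nontrivial in $E_1$. Thus the $q_i$ are distinct in $G$, and Theorem
\ref{thm:cut} yields the bound on cost.

Suppose finally that $\betti(\Lambda)=\cost(\Lambda)-1$. Then $\Lambda$ is nontrivial, so
$\Lambda$ and $\Gamma$ are infinite. Taking the free product of an infinite group with $\Z$ raises
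$\betti$ by one, so Theorem \ref{thm:howie}(4) becomes
$\betti(\Gamma)\ge\betti(\Lambda)+1-\frac1m=\cost(\Lambda)-\frac1m$. The bound on cost and
\eqref{eq:gaboriau} give the asserted equalities.
\end{proof}

\begin{remark}
For $m=1$, Theorem \ref{thm:main} does not even need Weinbaum's theorem. A shortest nonempty
reduced word which is trivial in $\Gamma$ is cyclically reduced and has no trivial proper subword.
Use it in place of $w$ in the upper bound, with $G=\Gamma$.
\end{remark}

\begin{remark}
Poulin and Wr\'obel obtain their formula for finite reducible presentations
\cite[Corollary 4.3]{PW} by applying the one-relator product theorem once for each relator. That
deduction can be run unchanged from Theorem \ref{thm:product}.
\end{remark}

\end{document}
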